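\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathfrak{h}}

\title{Lieb's ionization bound for heavy atoms in strong magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a nucleus of large charge $Z$ in a homogeneous magnetic field $B$ binds fewer than $2Z$ electrons, for every $B\le\exp(Z^{1/150})$. The atom is described by the full Pauli Hamiltonian, and the factor $2$ cannot be lowered. For $B=\eta Z^3$ we show that the maximal number of electrons, divided by $Z$, converges to the critical mass of the density matrix functional of Lieb, Solovej and Yngvason, and that this mass is less than $2$ for every $\eta$. The main tool is a nonlinear substitute for Lieb's multiplier argument which uses only the kinetic energy along the field.
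\end{abstract}

\maketitle

\section{{\bf Introduction}}

Consider a fixed nucleus of charge $Z$ and $N$ electrons in the constant field $\mathbb B=(0,0,B)$, $B\ge0$. The Pauli Hamiltonian is
\begin{equation}\label{H}
H^B(Z,N)=\sum_{j=1}^N\Big(h_j-\frac Z{|x_j|}\Big)+\sum_{j<k}\frac1{|x_j-x_k|},
\qquad h=\big(\vec\sigma\cdot(-i\nabla+\tfrac12\mathbb B\wedge x)\big)^2,
\end{equation}
acting on $\bigwedge^NL^2(\R^3;\mathbb C^2)$. The normalization of \cite{BD}, with kinetic energy $h/2$, differs by a dilation which replaces $B$ by $B/4$. The bottom $E(N)$ of the spectrum satisfies $E(N)\le E(N-1)$, and it is an eigenvalue if this inequality is strict; see \cite{AHS,Se}. Let $N_c(Z,B)$ be the largest $N$ for which $E(N)$ is an eigenvalue, and put
$$
\eta=B/Z^3,\qquad L=\max\{1,\log\eta\}.
$$
Our main result is the following.

\begin{theorem}\label{T1}
There are constants $c>0$ and $Z_0$ such that, for all $Z\ge Z_0$ and all $0\le B\le\exp(Z^{1/150})$,
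$$
N_c(Z,B)\le\Big(2-\frac c{L^2}\Big)Z .
$$
In particular $N_c(Z,B)<2Z$.
\end{theorem}

\begin{remarks}\rm
(i) The factor $2$ is optimal. Lieb, Solovej and Yngvason \cite{LSY} proved that $\liminf N_c/Z\ge2$ when $Z\to\infty$ and $B/Z^3\to\infty$.

(ii) The admissible fields include $B=Z^p$ for every fixed $p$, and so reach into all five asymptotic regions of \cite{LSY}. We have not tried to optimize the exponent $1/150$, nor computed $Z_0$.

(iii) Some restriction is needed for Lieb's bound $N_c<2Z+1$. Brummelhuis and Duclos \cite[Section 9]{BD} point out that it fails in strong fields for $Z$ slightly above $0.375$.
\end{remarks}

The hardest case is that of fields comparable to $Z^3$, where the atom is neither spherical nor one-dimensional. Its energy is then given by the density matrix functional of \cite{LSY}, which we now recall. Write $x=(y,z)\in\R^2\times\R$ and $p=-i\partial_z$. A measurable family $\Gamma=(\Gamma_y)_{y\in\R^2}$ of operators on $L^2(\R)$ is called \emph{admissible} if
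$$
0\le\Gamma_y\le\frac\eta{2\pi},\qquad\int\tr\big((1+p^2)\Gamma_y\big)\,dy<\infty .
$$
Its density is $\rho_\Gamma(y,z)=\Gamma_y(z,z)$ and its kinetic energy is $T(\Gamma)=\int\tr(p^2\Gamma_y)\,dy$. Put
$$
\mathcal E(\Gamma)=T(\Gamma)-\int\frac{\rho_\Gamma}{|x|}+D(\rho_\Gamma),\qquad
D(\rho)=\frac12\iint\frac{\rho(x)\rho(x')}{|x-x'|}\,dx\,dx' .
$$
The function $E^{\rm DM}(\lambda)=\inf\{\mathcal E(\Gamma):\int\rho_\Gamma\le\lambda\}$ is convex and non-increasing. The \emph{critical mass} $\lambda_c(\eta)$ is the supremum of those $\lambda$ for which $E^{\rm DM}$ is strictly decreasing on $[0,\lambda]$.

\begin{theorem}\label{T2}
For each fixed $\eta>0$, we have $N_c(Z,\eta Z^3)/Z\to\lambda_c(\eta)$ as $Z\to\infty$.
\end{theorem}

\begin{theorem}\label{T3}
There is a constant $c>0$ such that $1\le\lambda_c(\eta)\le2-c/L^2$ for all $\eta>0$.
\end{theorem}

What is new in Theorem \ref{T3} is the upper bound. For a numerical study of $\lambda_c$, see \cite{JY}.

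\medskip

Without magnetic field, Lieb \cite{L2} proved that $N_c<2Z+1$. In that case $N_c/Z\to1$ by \cite{LSST}, and the recent preprint \cite{OA} bounds $N_c-Z$ by a constant. Lieb's proof multiplies the Schr\"odinger equation by $|x_1|$ and pays for the resulting error with Hardy's inequality. For the Pauli operator this is no longer possible, because the spin term cancels the transverse zero-point energy.

Brummelhuis and Ruskai \cite{BR} stated the conjecture $N_c\le2Z$ for strong fields, and singled out the case $B=O(Z^3)$, where they expected $N_c\le2Z+o(Z)$. Seiringer \cite{Se} proved
\begin{equation}\label{Sei}
N_c<2Z+1+C_1Z^{1/3}+C_2Z\min\{\eta^{2/5},\,1+|\log\eta|^2\},
\end{equation}
and posed the problem of whether Lieb's bound holds for large $Z$. Nam \cite[Theorem 2]{N} obtained
\begin{equation}\label{Nam}
N_c<(1.22Z+3Z^{1/3})\Big(1+11.8Z^{-2/3}+\min\{0.42\,\eta^{2/5},\,C(1+|\log\eta|^2)\}\Big).
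\end{equation}
For large $Z$ this gives Lieb's bound as long as $\eta$ is below about $2.8$. For large $\eta$ both estimates grow like $ZL^2$. Theorem \ref{T1} answers the questions of \cite{BR} and \cite{Se} for heavy atoms in all fields up to $\exp(Z^{1/150})$. In the same range it gives the field-independent linear bound asked for in \cite{BD}, with the best coefficient. It does not settle that problem for arbitrary $Z$ and $B$.

\medskip

The idea behind Theorem \ref{T3} is easiest to see for a thin atom, in which the Coulomb potential acts like $L\delta(z)$. Let $\nu$ be the even density along the axis, and put $m(z)=\int_z^\infty\nu$ and $q=Lm/2$. If $\nu$ decays at the rate $2q$, then $\nu\ge Lm^2/2$. This is the Riccati inequality $L\nu\ge q^2-q'$, which in turn forces that rate of decay. The same inequality shows that no electron is bound once $m(0)\ge1$. This first-order structure is behind the exact solutions in \cite{LSY} and \cite{BSY}.

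We show that the circular argument can be closed for the true Coulomb interaction, whatever the thickness of the atom. The function $q$ becomes an integral of $\nu$ against an explicit kernel, and the Riccati inequality reduces to pointwise inequalities for that kernel. The passage from the functional to the many-electron atom uses known methods: the coherent states of \cite{LSY}, Onsager's smearing of charges \cite{On}, and, as in Solovej's work on bosonic atoms \cite{So}, control of the outer electrons through the screening by the inner ones.

Section 2 collects facts on the lowest Landau band and the functional. Section 3 introduces the kernels, and Section 4 proves Theorem \ref{T3}. Section 5 compares the atom with the functional, and Section 6 proves Theorems \ref{T1} and \ref{T2}. Section 7 lists what remains open. One elementary estimate is verified in Appendix A.

\medskip

\noindent{\bf Convention on constants.} The letters $c$ and $C$ stand for positive constants which may change from line to line. They are universal, except from Lemma \ref{inner} to the end of Section 6, where they may depend on a fixed lower bound $\eta_0$ for $\eta$.

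\section{{\bf The lowest Landau band and the density matrix functional}}

After the dilation $x\to x/Z$, the operator \eqref{H} becomes $Z^2H_N$, where
$$
H_N=\sum_j\Big(h_j-\frac1{|x_j|}\Big)+\frac1Z\sum_{j<k}\frac1{|x_j-x_k|}
$$
and the field strength in $h$ is now $b=Z\eta$. We work with $H_N$ from here on, and write $E_N$ for the bottom of its spectrum.

We have $h=h_\perp+p^2$, where $h_\perp$ has spectrum $\{0,2b,4b,\dots\}$. Let $\Pi$ be the projection onto the kernel of $h_\perp$, and let $Q=1-\Pi$. Functions in the range of $\Pi$ have spin down, and the maps $P_y\psi=(\Pi\psi)(y,\cdot)\in L^2(\R)$ satisfy
\begin{equation}\label{Py}
P_yP_y^*=\frac b{2\pi},\qquad\int P_y^*P_y\,dy=\Pi .
\end{equation}
We shall use the one-dimensional estimate
\begin{equation}\label{1d}
\min\{|x|^{-1},M\}\le\tfrac14p^2+C(1+\log M)^2,\qquad M\ge1 .
\end{equation}
It holds because the left side is at most $1$ for $|z|\ge1$, has integral at most $2+2\log M$ over $|z|\le1$, and $\|u\|_\infty^2\le\|u\|\,\|u'\|$.

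\begin{lemma}\label{pauli}
If $\Gamma$ is admissible, $U\ge0$ and $\theta>0$, then
$$
\int U\rho_\Gamma\le\theta\,T(\Gamma)+\frac\eta{8\pi\theta}\int\Big(\int U(y,z)\,dz\Big)^2dy .
$$
\end{lemma}

\noindent{\it Proof.} Fix $y$ and let $\kappa=\int U(y,z)\,dz$. The operator $\theta p^2-U(y,\cdot)$ is an average of the operators $\theta p^2-\kappa\delta_z$. Each of these has the single negative eigenvalue $-\kappa^2/4\theta$. Take the trace against $\Gamma_y\le\eta/2\pi$ and integrate over $y$. \hfill QED

\medskip

In particular, for all $t>0$ and $x_0\in\R^3$,
\begin{equation}\label{coul}
\int\frac{\rho_\Gamma}{|x-x_0|}\le\theta\,T(\Gamma)+\frac{C\eta t^2}\theta+\frac1t\int\rho_\Gamma .
\end{equation}
So admissible densities have bounded potentials, and $E^{\rm DM}(\lambda)\ge-C\eta t^2-\lambda/t$. It follows that $E^{\rm DM}$ is continuous on $[0,\infty)$ and that $E^{\rm DM}(\lambda)+\mu\lambda$ attains its minimum for each $\mu>0$. The infimum defining $E^{\rm DM}(\lambda)$ is attained for every $\lambda$, by \cite{LSY}. Hence
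$$
\mathcal F_\mu=\min_\Gamma\Big(\mathcal E(\Gamma)+\mu\int\rho_\Gamma\Big)
$$
has a minimizer $\Gamma^\mu$. By convexity we may take its density $\rho_\mu$ to be axially symmetric and even in $z$. Put $\lambda_\mu=\int\rho_\mu$. Convexity of $E^{\rm DM}$ gives $\lambda_\mu\uparrow\lambda_c$ as $\mu\downarrow0$.

For a density $\rho$ we write
$$
V=\rho*|x|^{-1}-|x|^{-1},\qquad\hh_y=p^2+V(y,\cdot) .
$$

\begin{lemma}\label{min}
Let $\mu>0$ and $\rho=\rho_\mu$.

{\rm(i)} For almost every $y$, the operator $\Gamma^\mu_y$ lies between $\frac\eta{2\pi}1(\hh_y<-\mu)$ and $\frac\eta{2\pi}1(\hh_y\le-\mu)$, and
\begin{equation}\label{lin}
\mathcal F_\mu+D(\rho)=\min_\Gamma\int\tr\big((\hh_y+\mu)\Gamma_y\big)\,dy .
\end{equation}

{\rm(ii)} $T(\Gamma^\mu)\le\int\rho/|x|\le CL^2(1+\lambda_\mu)$.

{\rm(iii)} $\rho$ vanishes for $|y|>1/\mu$ and has finite moments. If $\lambda_\mu\ge3/2$, then $\int|x|\rho\le5\lambda_\mu$.
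\end{lemma}

\noindent{\it Proof.} (i) Differentiating along segments shows that $\Gamma^\mu$ minimizes the linear functional in \eqref{lin}. Both claims follow.

(ii) The first inequality follows from $\mathcal E(\Gamma^\mu)\le0$. Split $|x|^{-1}$ at $|x|=e^{-L/2}$, and apply Lemma \ref{pauli} to the inner part and \eqref{1d} to the outer part. This gives $\int\rho/|x|\le\frac12T(\Gamma^\mu)+C+CL^2\lambda_\mu$.

(iii) We have $V\ge-1/|x|$. So $\hh_y>-\mu$ for $|y|>1/\mu$, and eigenfunctions with eigenvalue at most $-\mu$ decay at the rate $\sqrt{\mu/2}$ for $|z|\ge2/\mu$. For such an eigenfunction $f$, multiplying its equation by $|x|^2f$ gives $\int|x|^2Vf^2\,dz\le\int f^2\,dz$. Hence $\int|x|^2V\rho\le\lambda_\mu$. We now use Nam's inequality \cite[Proposition 1]{N}, valid for all non-negative densities:
$$
\iint\frac{|x|^2}{|x-x'|}\rho(x)\rho(x')\,dx\,dx'\ge0.82\int\rho\int|x|\rho .
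$$
It yields $(0.82\lambda_\mu-1)\int|x|\rho\le\lambda_\mu$. \hfill QED

\section{{\bf Kernels for the Riccati inequality}}

Define
$$
w(t)=\frac2{|t|+\sqrt{t^2+4}},\qquad w_\ell(t)=\frac1\ell\,w\Big(\frac t\ell\Big).
$$
The function $w$ is even, and is decreasing and convex on $[0,\infty)$. It satisfies $1/w-w=|t|$ and $(1+|t|)^{-1}\le w\le|t|^{-1}$. By convexity, for $0\le\theta\le1$ and $z>0$,
\begin{equation}\label{conv}
t\mapsto w(z-t)+\theta\,w(z+t)\quad\text{is increasing on }[0,z].
\end{equation}
Its relevance comes from the next lemma.

\begin{lemma}\label{ring}
If $|y|,|y'|\le\ell$, the average of $|x-x'|^{-1}$ over rotations of $y'$ is at least $w_\ell(z-z')$.
\end{lemma}

\noindent{\it Proof.} Put $f(r)=((z-z')^2+r^2)^{1/2}$ and $d_\pm=f(|y|\pm|y'|)$. By Gauss's formula the average is the reciprocal of the arithmetic-geometric mean of $d_+$ and $d_-$. It is therefore at least $2/(d_++d_-)$. Since $f$ is convex and increasing on $[0,\infty)$, we have $d_++d_-\le f(2\ell)+f(0)$. \hfill QED

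\medskip

We need two kernels. The first will give the decay of the density, on all field lines at once. For $t_1,t_2\ge1$ let
$$
S(t_1,t_2)=\log\frac{t_1t_2}{t_1+t_2-1}.
$$
For $z\ge1$ and $t\ge1$ put
\begin{align*}
k(z,t)&=\log z+\tfrac12\operatorname{sgn}(t-z)\log(1+|t-z|)-\tfrac12\log(z+t-1),\\
K(z,t)&=k(z,t)+\tfrac34\log\frac{z+t+1}{z+2}.
\end{align*}
For $z\ge1$ and $0\le t<1$ put $k=K=0$.

\begin{lemma}\label{K1}
The functions $k$ and $K$ are continuous, non-negative and increasing in $t$. They have the following properties.

{\rm(i)} For $z\ge1$ and almost every $t\ge0$,
$$
w(z-t)+\tfrac34w(z+t)-\frac1z+\partial_zk(z,t)\ge\partial_tK(z,t).
$$

{\rm(ii)} For $z,t_1,t_2\ge1$,
$$
k(z,t_1)k(z,t_2)\le K(z,t_1)k(t_1,t_2)+K(z,t_2)k(t_2,t_1).
$$

{\rm(iii)} $k(t_1,t_2)+k(t_2,t_1)=S(t_1,t_2)\le\log\min\{t_1,t_2\}$. Moreover $|\partial_zk|\le2$ and $|z\partial_zk+t\partial_tk|\le3$.
\end{lemma}

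\noindent{\it Proof.} We have $k(z,1)=K(z,1)=0$ and
$$
2\partial_tk=\frac1{1+|t-z|}-\frac1{z+t-1}\ge0\qquad(t>1).
$$
This gives the first assertion, and (iii) is a direct computation.

For $t>1$,
$$
\partial_tK-\partial_zk=\frac1{1+|z-t|}+\frac34\,\frac1{1+z+t}-\frac1z,
$$
which gives (i). For $t<1$, property \eqref{conv} and $zw(z)\ge w(1)>0.61$ give $w(z-t)+\frac34w(z+t)\ge\frac74w(z)\ge1/z$.

For (ii) we may assume $1<t_1\le t_2$. The right side is at least $K(z,t_1)S(t_1,t_2)$. The function $S(\cdot,t_2)$ is increasing and concave, and vanishes at $1$. Hence
$$
k(z,t_2)\le S(z,t_2)\le\max\Big\{1,\frac{z-1}{t_1-1}\Big\}S(t_1,t_2).
$$
As $K\ge k$, it remains to show that $K-k\ge\frac{z-t}{t-1}k$ for $1<t<z$. In that range
$$
k=\frac12\log\frac{z^2}{z^2-(t-1)^2}\le\frac{(t-1)^2}{2(z^2-t^2)},
$$
and so
$$
\frac{z-t}{t-1}\,k\le\frac{t-1}{2(z+t)}\le\frac34\,\frac{t-1}{z+t+1}\le K-k .
$$
\hfill QED

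\medskip

The second kernel will be used on the outermost field line only. Fix $\eps_*=10^{-4}$. For $z,t\ge0$ put $a(z)=(1+z^2)^{-1/2}$ and
$$
F(z,t)=w(z-t)+(1-\eps_*)w(z+t)-a(z),\qquad
\tilde k(z,t)=\Big(-\int_0^zF(z',t)\,dz'\Big)_+ .
$$
Clearly $0\le\tilde k\le\arsinh z$.

\begin{lemma}\label{K2}
{\rm(i)} $F+\partial_z\tilde k=F\,1(\tilde k=0)\ge0$ almost everywhere.

{\rm(ii)} For each $z>0$ there is $t_0\ge\max\{1,z\}$ such that $\tilde k(z,t)=0$ for $t\le t_0$, and
$$
\tilde k(z,t_1)\tilde k(z,t_2)\le S(t_1,t_2)\int_1^{t_0}F(z,t)\,dt\qquad\text{for }t_1,t_2>t_0 .
$$
\end{lemma}

The proof is a calculus exercise with explicit constants. It is given in Appendix A.

\section{{\bf Proof of Theorem \ref{T3}}}

The upper bound is a consequence of the following statement, in which the Pauli constraint plays no role.

\begin{theorem}\label{key}
Let $\mu>0$. Let $\rho\ge0$ be non-zero, axially symmetric and even in $z$, with bounded potential and $\int(1+|x|)\rho<\infty$. Assume that, for almost every $y$, the function $\rho(y,\cdot)$ is a combination with non-negative coefficients of squares of real eigenfunctions of $\hh_y$ with eigenvalues at most $-\mu$.

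Let $R$ be the smallest radius such that $\rho=0$ almost everywhere in $|y|>R$. Let $Y\ge1$ be such that at least half of the mass lies in $|z|\le Y$. Then
$$
\int\rho\le2-\frac c{Y\log^2(e+Y/R)} .
$$
\end{theorem}

\noindent{\it Proof.} Note that $0<R\le1/\mu$. Put
$$
\nu(t)=\int\rho(y,t)\,dy,\qquad n=\int_0^\infty\nu,\qquad\mathcal L=\log(e+Y/R),\qquad\delta=\frac{c_1}{Y\mathcal L^2},
$$
where $c_1\le1/2$ is a small universal constant. We assume that $n\ge1-\delta$ and derive a contradiction.

By Lemma \ref{ring}, for $\ell\ge R$, $|y|\le R$ and $z\ge0$,
\begin{equation}\label{Phi}
V(y,z)\ge\Phi_\ell(z)-\frac1{|x|},\qquad
\Phi_\ell(z)=\int_0^\infty\big(w_\ell(z-t)+w_\ell(z+t)\big)\nu(t)\,dt .
\end{equation}
All functions called $q$ or $v$ below are bounded, Lipschitz and non-negative.

\medskip

\noindent{\bf Riccati comparison.} For real $f\in H^1$,
\begin{equation}\label{square}
\int_z^\infty\big(f'^2+(q^2-q')f^2\big)=\int_z^\infty(f'+qf)^2+q(z)f(z)^2 .
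\end{equation}
Suppose that $\Phi_\ell-1/z+\mu\ge q^2-q'$ on $[z_0,\infty)$, with $z_0>0$. Let $f$ be one of the eigenfunctions in $\rho$, with eigenvalue $E\le-\mu$. For $z\ge z_0$,
$$
-f(z)f'(z)=\int_z^\infty\big(f'^2+(V-E)f^2\big)\ge q(z)f(z)^2 .
$$
Integrating, and summing over eigenfunctions and field lines, we obtain
\begin{equation}\label{decay}
\nu(z)\ge2\int_z^\infty q\,\nu\qquad(z\ge z_0).
\end{equation}

\medskip

\noindent{\bf Absorbing the deficit $\delta$.} We consider two cases.

\smallskip
(a) $\ell\ge R$, $I=[\ell,\infty)$ and $\alpha(z)=1/z$.

(b) $\ell=R$, $I=[0,\infty)$ and $\alpha(z)=(z^2+R^2)^{-1/2}$.

\smallskip
\noindent Let $\gamma(z)=2\delta\arsinh(z/R)\min\{1,(2-z/Y)_+\}$. We claim that if $v\le n\arsinh(z/R)$ and
\begin{equation}\label{hyp}
\Phi_\ell-n\alpha+v'-v^2\ge\eps_*\int_0^\infty w_\ell(z+t)\nu(t)\,dt\qquad\text{on }I,
\end{equation}
then $q=v+\gamma$ satisfies
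\begin{equation}\label{concl}
\Phi_\ell-\alpha\ge q^2-q'\qquad\text{on }I.
\end{equation}

The right side of \eqref{hyp} is at least $\eps_*n/(2(z+Y+\ell))$, by the choice of $Y$. Since $1\le n+\delta$, it is enough to show that
\begin{equation}\label{err}
\delta\alpha-\gamma'+2v\gamma+\gamma^2\le\frac{Cn\delta Y\mathcal L^2}{z+Y+\ell}\qquad\text{on }I,
\end{equation}
and to take $c_1$ small. On $I$ we have $\alpha\le2(z^2+R^2)^{-1/2}$, so $\delta\alpha\le\gamma'$ for $z<Y$. For $z\ge Y$ in $I$ we have $\alpha\le C/(z+Y+\ell)$. Finally $\gamma$ vanishes for $z\ge2Y$, while for $z\le2Y$ in $I$,
$$
\arsinh(z/R)\le C\mathcal L\,\frac Y{Y+R}\le C\mathcal L\,\frac Y{z+Y+\ell}.
$$
These three bounds give \eqref{err}.

\medskip

\noindent{\bf Decay of the density.} For $\ell\ge R$ define
$$
v_\ell(z)=\int_0^\infty k(z/\ell,t/\ell)\,\nu(t)\,dt\qquad(z\ge\ell).
$$
Lemma \ref{K1}(iii) gives
$$
v_\ell(z)\le n\log(z/\ell),\qquad v_\ell(z)\le\int\log_+(t/\ell)\,\nu(t)\,dt .
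$$
It also gives $|v_{\ell'}-v_\ell|\le3n\log(\ell/\ell')$ on $[\ell,\infty)$ for $R\le\ell'\le\ell$. Call $\ell$ \emph{good} if
\begin{equation}\label{good}
\nu(z)\ge2\int_z^\infty v_\ell\,\nu\qquad\text{for all }z\ge\ell .
\end{equation}
We show that $R$ is good.

Every large $\ell$ is good. Indeed, the constant $q=\sqrt{\mu/2}$ can be used in \eqref{decay} with $z_0=2/\mu$, and $\sup v_\ell\to0$ as $\ell\to\infty$.

Suppose that $\ell$ is good, and write $K_\ell(z,t)=K(z/\ell,t/\ell)$. Since $\partial_tK_\ell\ge0$, we may insert \eqref{good} and use Fubini's theorem. For $z\ge\ell$ this gives
$$
\int_\ell^\infty\partial_tK_\ell(z,t)\,\nu(t)\,dt\ge2\int_\ell^\infty K_\ell(z,t)\,v_\ell(t)\,\nu(t)\,dt\ge v_\ell(z)^2 .
$$
The last step is Lemma \ref{K1}(ii), integrated against $\nu(t_1)\nu(t_2)$. Integrating Lemma \ref{K1}(i) against $\nu$ now gives \eqref{hyp} for $v=v_\ell$ in case (a). Hence $v_\ell+\gamma$ satisfies \eqref{concl}.

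The function $v_\ell+\gamma$ is bounded by a number $M$ which is independent of $\ell\ge R$. Choose $\kappa>0$ with $2M\kappa+\kappa^2\le\mu$. Put $q=v_\ell+\gamma+\kappa$ on $[\ell,\infty)$, and continue $q$ to the left linearly with slope $1/R+(M+\kappa)^2$. Let $R\le\ell'\le\ell$. If $\ell-\ell'$ is smaller than a positive number which is independent of $\ell$, then on $[\ell',\infty)$ we have both
$$
q\ge v_{\ell'}\qquad\text{and}\qquad\Phi_\ell-1/z+\mu\ge q^2-q' .
$$
By \eqref{decay}, $\ell'$ is good. After finitely many steps we find that $R$ is good.

Symmetrizing \eqref{good} with Lemma \ref{K1}(iii), we conclude that
\begin{equation}\label{quad}
\nu(t)\ge\int_t^\infty\!\!\int_t^\infty S(t_1/R,t_2/R)\,\nu(t_1)\nu(t_2)\,dt_1\,dt_2\qquad(t\ge R).
\end{equation}

\medskip

\noindent{\bf The outermost field line.} Put $v(z)=\int_0^\infty\tilde k(z/R,t/R)\nu(t)\,dt$ for $z\ge0$. Fix $z>0$, and let $t_0$ be the number that Lemma \ref{K2} associates with $z/R$. In case (b), part (i) of that lemma gives
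$$
\Phi_R-n\alpha+v'-\eps_*\int_0^\infty w_R(z+t)\nu(t)\,dt\ge\int_1^{t_0}F(z/R,t)\,\nu(Rt)\,dt .
$$
In the last integral $F\ge0$. By \eqref{quad}, $\nu(Rt)$ is at least the integral of $S(t_1/R,t_2/R)\nu(t_1)\nu(t_2)$ over $t_1,t_2>Rt_0$. So Lemma \ref{K2}(ii) shows that the last integral is at least $v(z)^2$. Thus \eqref{hyp} holds in case (b), and hence so does \eqref{concl}.

Apply \eqref{square} at $z=0$ on each half-line. This gives
$$
p^2+\Phi_R(|z|)-(z^2+R^2)^{-1/2}\ge0 .
$$
By \eqref{Phi} it follows that $\hh_y\ge1/R-1/|y|$ for $0<|y|\le R$. Hence $\hh_y>-\mu$ when $|y|$ is close to $R$, and $\rho$ vanishes on those lines. This contradicts the minimality of $R$. \hfill QED

\begin{proposition}\label{mass}
For all $\eta,\mu>0$ we have $\lambda_\mu\le2-c/L^2$.
\end{proposition}

\noindent{\it Proof.} We may assume $\lambda_\mu\ge3/2$. The eigenvalues of $\hh_y$ are simple, so Lemma \ref{min} shows that Theorem \ref{key} applies to $\rho_\mu$, with $Y=10$. Apply Lemma \ref{pauli} to the indicator function of $\{|y|\le R,\,|z|\le10\}$, and use Lemma \ref{min}(ii):
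$$
\lambda_\mu/2\le C\theta L^2\lambda_\mu+C\eta R^2/\theta .
$$
Taking $\theta=c/L^2$ gives $R^2\ge c/(\eta L^2)$. Hence $\log(e+Y/R)\le CL$. \hfill QED

\medskip

We also need the usual fact that the nucleus is fully screened, in a quantitative form.

\begin{lemma}\label{inner}
Let $\eta\ge\eta_0>0$. If $\eps$ is small enough, depending on $\eta_0$, and $\mu\le\eps^4$, then
$$
\int_{|x|\le\eps^{-4}}\rho_\mu\ge1-\eps .
$$
\end{lemma}

\noindent{\it Proof.} Suppose not. Let $t=\eps^{-2}$ and $f(x)=f_0(|x|/t)$, where $f_0\neq0$ is a fixed smooth function supported in $[1,2]$. By Newton's theorem and $\lambda_\mu\le2$,
$$
\int\big(|\partial_zf|^2+(V+\mu)f^2\big)\le\Big(\frac C{t^2}+\mu+2\eps^4-\frac\eps{2t}\Big)\int f^2\le-c\,\eps t^2 .
$$
Each field line contributes at least $-\int f^2|x|^{-1}dz\ge-C$ to the left side. So $\hh_y$ has spectrum below $-\mu$ for $y$ in a set of area at least $c\eps t^2=c\eps^{-3}$. By Lemma \ref{min}(i), $\lambda_\mu\ge c\eta\eps^{-3}$. For small $\eps$ this contradicts $\lambda_\mu\le2$. \hfill QED

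\medskip

\noindent{\it Proof of Theorem \ref{T3}.} Let $\mu\downarrow0$ in Proposition \ref{mass} and in Lemma \ref{inner}, and then let $\eps\downarrow0$. \hfill QED

\section{{\bf Estimates for the many-electron energy}}

In this section $\eta\ge\eta_0$ and $Z$ is large, so that $b$ is large. We put
$$
\Lambda=L+\log Z,\qquad d=Z^{-2/3}.
$$

\begin{lemma}\label{one}
Let $x_0\in\R^3$, and let $\xi=(\xi_\perp,\xi_3)$ satisfy $|\xi_\perp|\le2/b$ and $|\xi_3|\le2d$. As quadratic forms,
\begin{align}
|x-x_0|^{-2}&\le C\sqrt b\,(h+1),\label{o1}\\
|x-x_0|^{-1}&\le\tfrac12h+C\Lambda^2,\label{o2}\\
\pm\big(|x-x_0|^{-1}-|x-x_0-\xi|^{-1}\big)&\le C\Lambda Z^{-1/3}(h+1).\label{o3}
\end{align}
\end{lemma}

\noindent{\it Proof.} By magnetic translation we may take $x_0=0$. The Hardy and diamagnetic inequalities give $|x|^{-2}\le4(h+b)$, and hence $Q|x|^{-2}Q\le6hQ$. On each field line $|x|^{-2}\le\pi|y|^{-1}(1+p^2)$. By \eqref{Py},
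$$
\Pi|y|^{-1}\Pi\le\sqrt b+\frac b{2\pi}\int_{|y|\le b^{-1/2}}\frac{dy}{|y|}=2\sqrt b .
$$
Together these prove \eqref{o1}.

Let $U=\min\{|x|^{-1},b\}$. Then $0\le|x|^{-1}-U\le b^{-1}|x|^{-2}\le Cb^{-1/2}(h+1)$. With \eqref{1d} this gives \eqref{o2}.

In \eqref{o3}, the transverse shift changes $|x|^{-1}$ by at most $b^{-1}(|x|^{-2}+|x-\xi_\perp|^{-2})$, which is controlled by \eqref{o1}. For the shift along the field we may replace $|x|^{-1}$ by $U$. For $u\in H^1(\R)$, the function $|u(z+\xi_3)|^2-|u(z)|^2$ has both its $L^\infty$ norm and its $L^1$ norm bounded by $Cd^{1/2}\|u\|_{H^1}^2$. On each field line, $U$ is the sum of a function with integral at most $C\Lambda$ and a function bounded by $1$. This proves \eqref{o3}. \hfill QED

\begin{proposition}\label{up}
If $\mu>0$ and $N\ge Z\lambda_\mu$, then
$$
E_N\le Z(\mathcal F_\mu-\mu\lambda_\mu)+CZ^{1/2}L^2 .
$$
\end{proposition}

\noindent{\it Proof.} Define
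$$
\gamma_0=\frac{2\pi Z}b\int P_y^*\Gamma^\mu_yP_y\,dy .
$$
By \eqref{Py} we have $0\le\gamma_0\le1$, $\tr\gamma_0=Z\lambda_\mu$ and $\tr(h\gamma_0)=ZT(\Gamma^\mu)$. The density of $\gamma_0$ is $Z\tilde\rho$, where $\tilde\rho$ is the convolution of $\rho_\mu$ in the variable $y$ with $\frac b{2\pi}e^{-b|y|^2/2}$.

By convexity $D(\tilde\rho)\le D(\rho_\mu)$. By Jensen's inequality $\int\tilde\rho/|x|\ge\int\rho_\mu(|x|^2+2/b)^{-1/2}$. The function $U=|x|^{-1}-(|x|^2+2/b)^{-1/2}$ satisfies
$$
\int U\,dz=\log\Big(1+\frac2{b|y|^2}\Big),
$$
and the square of this has integral $C/b$ over $\R^2$. Lemma \ref{pauli} with $\theta=Z^{-1/2}$ and Lemma \ref{min}(ii) now give $\int U\rho_\mu\le CZ^{-1/2}L^2$.

Multiply $\gamma_0$ by a factor at most $1$ so that its trace becomes the integer $N'=\lfloor Z\lambda_\mu\rfloor$. By Lemma \ref{min}(ii) this raises the sum of the kinetic, attractive and direct repulsive energies by at most $CL^2$. By Lieb's variational principle \cite{L1}, $E_{N'}$ is at most that sum. Finally $E_N\le E_{N'}$. \hfill QED

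\medskip

Let $\chi$ be the uniform probability density on the cylinder $\{|y|\le1/b,\,|z|\le d\}$. Then $D(\chi)\le C\Lambda/d$. For a configuration $x_1,\dots,x_N$ put
$$
\varrho=\frac1Z\sum_j\chi(\cdot-x_j).
$$
We write $\langle\,\cdot\,\rangle$ for the expectation in a normalized ground state $\Psi$ of $H_N$.

\begin{proposition}\label{low}
If $H_N$ has a ground state and $\mu>0$, then
$$
E_N\ge Z\mathcal F_\mu-\mu N+Z\langle D(\varrho-\rho_\mu)\rangle-CZ^{2/3}\Lambda^7 .
$$
\end{proposition}

\noindent{\it Proof.} By \eqref{Sei} we have $N\le CZ\Lambda^2$. By \eqref{o2} and $E_N\le0$ we have $\langle h_1\rangle\le C\Lambda^2$.

Replace each point charge by the smeared charge $\chi$ in the repulsion. By \eqref{o3} the total error is at most $CZ^{-1}N^2\Lambda^3Z^{-1/3}\le CZ^{2/3}\Lambda^7$. With $\phi=\rho_\mu*|x|^{-1}$, the smeared repulsion equals
$$
ZD(\varrho)-\frac NZD(\chi)=ZD(\varrho-\rho_\mu)+\sum_j(\chi*\phi)(x_j)-ZD(\rho_\mu)-\frac NZD(\chi).
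$$
The last term is $O(Z^{2/3}\Lambda^3)$. By \eqref{o3} and $\lambda_\mu\le2$, replacing $\chi*\phi$ by $\phi$ costs $O(Z^{2/3}\Lambda^5)$. Let $\gamma_\Psi$ be the one-particle density matrix of $\Psi$, and let $V=\phi-|x|^{-1}$. We have shown that
$$
E_N+\mu N\ge\tr\big((h+V+\mu)\gamma_\Psi\big)-ZD(\rho_\mu)+Z\langle D(\varrho-\rho_\mu)\rangle-CZ^{2/3}\Lambda^7 .
$$

For a one-particle function $\psi$,
\begin{align*}
\langle\psi,V\psi\rangle-\langle\Pi\psi,V\Pi\psi\rangle&=\operatorname{Re}\langle Q\psi,V(\psi+\Pi\psi)\rangle\\
&\ge-2b\|Q\psi\|^2-\frac1{8b}\|V(\psi+\Pi\psi)\|^2 .
\end{align*}
Since $V$ is the potential of a measure of total variation at most $3$, the bound \eqref{o1} applies to $V^2$. As $h_\perp\ge2bQ$, it follows that
$$
h+V+\mu\ge\Pi(p^2+V+\mu)\Pi-Cb^{-1/2}(h+1).
$$
The last term contributes $O(Z^{1/2}\Lambda^4)$. By \eqref{Py} and $0\le\gamma_\Psi\le1$, the family $\Gamma_y=Z^{-1}P_y\gamma_\Psi P_y^*$ is admissible. So \eqref{lin} gives
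$$
\tr\big(\Pi(p^2+V+\mu)\Pi\gamma_\Psi\big)=Z\int\tr\big((\hh_y+\mu)\Gamma_y\big)\,dy\ge Z\big(\mathcal F_\mu+D(\rho_\mu)\big).
$$
This completes the proof. \hfill QED

\section{{\bf Proof of Theorems \ref{T1} and \ref{T2}}}

\begin{proposition}\label{red}
Let $\eta\ge\eta_0$ and $L\le Z^{1/150}$, with $Z$ large, and let $\mu=Z^{-1/3}$. Then
$$
N_c\le Z\lambda_\mu+CZ^{59/60}.
$$
\end{proposition}

\noindent{\it Proof.} Let $\Psi$ be a ground state with $N\ge Z\lambda_\mu$ electrons. Put $\eps=Z^{-1/30}$ and $\Delta=D(\varrho-\rho_\mu)$. Since $\Lambda\le2Z^{1/150}$ and $N\le CZ\Lambda^2$, Propositions \ref{up} and \ref{low} give
\begin{equation}\label{Dsmall}
\langle\Delta\rangle\le CZ^{-1/3}\Lambda^7\le\eps^7 .
\end{equation}

For $t\ge1$ take a Lipschitz cutoff $\theta$ which equals $1$ for $|x|\le2t$ and $0$ for $|x|\ge3t$, with $\|\nabla\theta\|^2\le Ct$. Then $|\int\theta(\varrho-\rho_\mu)|^2\le Ct\Delta$. So for every configuration,
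\begin{align}
Z^{-1}\#\{j:|x_j|\le t\}&\le\lambda_\mu+C\sqrt{t\Delta},\label{c1}\\
Z^{-1}\#\{j:|x_j|\le4\eps^{-4}\}&\ge1-\eps-C\sqrt{\eps^{-4}\Delta}.\label{c2}
\end{align}
In the second line we took $t=\eps^{-4}$ and used Lemma \ref{inner}.

It remains to count the distant electrons, and here we use Lieb's argument \cite{L2}. Put $t=\eps^{-5}$. Choose $g\ge0$ with $g=0$ for $|x|\le t$ and $g^2=|x|$ for $|x|\ge2t$, such that $g^2\le|x|$ and $|\nabla g|^2\le C/t$ everywhere. Pair the eigenvalue equation with $\min\{g(x_j)^2,M\}\Psi$. Use $H_{N-1}\ge E_{N-1}\ge E_N$ in the other variables, and the localization formula with $h\ge0$ in the variable $x_j$. Summing over $j$ and letting $M\to\infty$ by monotone convergence, we get
\begin{equation}\label{lieb}
\Big\langle\sum_jg(x_j)^2\Big(\frac1Z\sum_{i\ne j}\frac1{|x_i-x_j|}-\frac1{|x_j|}\Big)\Big\rangle\le\frac{CN}t .
\end{equation}

If $|x_j|\ge t$ and $|x_i|\le4\eps^{-4}$, then $|x_i-x_j|\le(1+4\eps)|x_j|$. By \eqref{c2}, these pairs and the nucleus together contribute at least $-CN(\eps+\sqrt{\eps^{-4}\Delta})$ to the sum in \eqref{lieb}. Let $N_{\rm out}$ be the number of electrons with $|x_j|\ge2t$. By the triangle inequality, each pair of these contributes at least $1/Z$. All other pairs contribute non-negative amounts. With \eqref{Dsmall} we obtain
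$$
\langle N_{\rm out}(N_{\rm out}-1)\rangle\le C\eps ZN .
$$
Combining this with \eqref{c1} at radius $2t$ gives
$$
N\le Z\lambda_\mu+C\eps Z+1+C\sqrt{\eps ZN}.
$$
As $\lambda_\mu\le2$, this first gives $N\le CZ$, and then the claim. \hfill QED

\medskip

\noindent{\it Proof of Theorem \ref{T1}.} If $\eta\le1$, then \eqref{Nam} gives $N_c\le1.74Z$ for large $Z$. If $\eta\ge1$, then $L\le Z^{1/150}$, and Propositions \ref{mass} and \ref{red} give
$$
N_c/Z\le2-cL^{-2}+CZ^{-1/60}.
$$
Since $L^{-2}\ge Z^{-1/75}$, the last term is at most $cL^{-2}/2$ for large $Z$. \hfill QED

\medskip

\noindent{\it Proof of Theorem \ref{T2}.} Since $\lambda_\mu\le\lambda_c$, Proposition \ref{red} gives $\limsup N_c/Z\le\lambda_c$.

For the converse, fix a small $\mu>0$. Let $N$ be the smallest integer with $E_N\le E_{\lceil Z\lambda_\mu\rceil}$. Then $E_N<E_{N-1}$, so $H_N$ has a ground state and $N\le N_c$. Apply Proposition \ref{low} with $2\mu$ and Proposition \ref{up} with $\mu$:
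$$
\mathcal F_{2\mu}-2\mu N/Z\le\mathcal F_\mu-\mu\lambda_\mu+o(1).
$$
Using $\Gamma^{2\mu}$ as a trial state gives $\mathcal F_\mu\le\mathcal F_{2\mu}-\mu\lambda_{2\mu}$. Hence $\liminf N_c/Z\ge\frac12(\lambda_\mu+\lambda_{2\mu})$. Now let $\mu\downarrow0$. \hfill QED

\section{{\bf Concluding remarks}}

Theorem \ref{key} uses only axial symmetry, reflection symmetry, and the fact that every occupied orbital is bound along its own field line. The number of occupied bands and the distribution of the electrons across the field do not enter. This is why a single argument covers the whole transition from the spherical atom to the needle.

Two questions remain open. The first is the size of $2-\lambda_c(\eta)$ for large $\eta$. We do not expect the power $L^{-2}$ to be optimal.

The second is the conjecture recorded in \cite{BD}, that $N_c\le aZ+b$ for all $Z$ and $B$ with universal constants. We have proved it only for large $Z$ and $B\le\exp(Z^{1/150})$. The restriction comes entirely from Sections 5 and 6, where the errors of the mean-field approximation carry powers of $\log B$. For fixed $Z$ and $B\to\infty$, the atom is governed by the one-dimensional model with contact interactions of \cite{BSY,BD}. There the outermost electrons are strongly correlated, and a mean-field argument cannot be expected to count them.

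\appendix
\section{{\bf Proof of Lemma \ref{K2}}}

Throughout, $s=\arsinh z$ and $\beta=(2-\eps_*)z/s$. For $t\ge0$ put
$$
A(t)=\int_0^tw=\arsinh(t/2)+\tfrac12\big(1-w(t)^2\big).
$$
We shall use the following values, rounded to four decimals.
\begin{center}\small
\begin{tabular}{c|ccccccccc}
$t$&0.4&0.5&0.9&2&2.4&2.9&3.3&4&6.5\\\hline
$A(t)$&0.3627&0.4427&0.7270&1.2956&1.4504&1.6182&1.7362&1.9158&2.3834
\end{tabular}
\end{center}
We choose
$$
t_0=\begin{cases}1.49+0.4s^2,&0<z\le1,\\1.9,&1<z\le1.4,\\z+\frac12,&z>1.4.\end{cases}
$$

\medskip

\noindent{\bf The sign of $F$.} By \eqref{conv}, $F(\cdot,t)$ is increasing on $[0,t]$. For $z\ge t$, \eqref{conv} gives
$$
w(z-t)+(1-\eps_*)w(z+t)\ge\frac{2-\eps_*}{1+z}\ge a(z).
$$
So $F(\cdot,t)$ changes sign at most once, from negative to positive. This proves (i). It also shows that if $\tilde k(z,t)=0$ for some $z>0$, then $\tilde k(z',t)=0$ for all $z'\ge z$. For $t\ge z$, \eqref{conv} further gives
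\begin{equation}\label{kb}
\tilde k(z,t)\le s\,\big(1-\beta w(t)\big)_+ .
\end{equation}

\medskip

\noindent{\bf Vanishing of $\tilde k$.} The function $\tilde k(z,\cdot)$ is increasing on $[z,\infty)$. If we show that $\tilde k(z,t_0)=0$ for all $z$, then $\tilde k(z,t)=0$ for $z\le t\le t_0$. In particular $\tilde k(t,t)=0$, and so $\tilde k(z,t)=0$ for $t<z$ as well.

Let $z\le1$. By \eqref{kb} it suffices that $t_0\le\beta-1/\beta$. The number $\beta_1=2z/s$ lies in $[2+s^2/3,\,2.27]$, so
$$
\beta_1-\frac1{\beta_1}=\frac32+(\beta_1-2)\Big(1+\frac1{2\beta_1}\Big)\ge1.5+0.4s^2 .
$$
Passing from $\beta_1$ to $\beta$ costs less than $0.01$.

For $1<z\le1.4$ it suffices to check at $z=1$, where
$$
\int_0^1F(z',1.9)\,dz'\ge A(2.9)-A(0.9)-\arsinh1-\eps_*>0.009 .
$$
For $z>1.4$ we have $A(2z+\frac12)\ge s+\frac12(1-w(3.3)^2)\ge s+0.46$, and therefore
$$
\int_0^zF(z',t_0)\,dz'\ge A(2z+\tfrac12)-A(\tfrac12)-s-\eps_*>0 .
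$$

\medskip

\noindent{\bf Upper bound for the product.} We claim that, for $t_1,t_2>t_0$,
\begin{equation}\label{G}
\tilde k(z,t_1)\tilde k(z,t_2)\le G\,s^2\,S(t_1,t_2),\qquad
G=\begin{cases}0.41,&z\le1.4,\\0.38,&1.4<z\le3,\\(s+0.99)^{-1},&z>3.\end{cases}
\end{equation}

If $w(t)\le\frac12$, then $w(t)=(t+w(t))^{-1}\ge t^{-1}-\frac12t^{-2}$. So $(1-2w(t))_+\le(1-1/t)^2$ in all cases. For $\beta\ge2$, Bernoulli's inequality now gives $(1-\beta w(t))_+\le(1-1/t)^\beta$. For $2-\eps_*\le\beta<2$ and $t\ge1.49$ we have instead $(1-\beta w(t))_+\le(1+10\eps_*)(1-1/t)^2$.

Put $P=(1-1/t_1)(1-1/t_2)$, so that $S=-\log(1-P)$. This is a power series in $P$ with positive coefficients, so $\log S$ is a convex function of $\log P$. Its tangent at $P_\tau=1-e^{-\tau}$, for any $\tau>0$, gives
$$
P^{\beta(\tau)}\le\frac{P_\tau^{\beta(\tau)}}\tau\,S,\qquad\beta(\tau)=\frac{e^\tau-1}\tau .
$$

For $\tau=1.25$ we have $\beta(\tau)<2$, and the coefficient of $S$ is less than $0.4084$. With \eqref{kb} this proves the first case of \eqref{G}.

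For $\tau=1.5$ we have $\beta(\tau)<2.33$, and the coefficient is less than $0.372$. As $\beta>2.4$ for $z\ge1.4$, this proves the second case.

For $z>3$ take $\tau=s-0.01\ge1.8$. Since $(\log\beta(\tau))'\ge\frac12$, we have $\beta(\tau)\le e^{-0.005}\,2z/s\le\beta$. Moreover
$$
\tau P_\tau^{-\beta(\tau)}\ge\tau e^{P_\tau/\tau}\ge\tau+P_\tau+\frac{P_\tau^2}{2\tau}\ge\tau+1\qquad(\tau\ge1.8).
$$
This proves the third case.

\medskip

\noindent{\bf Lower bound for the integral.} Let $F_0$ be $F$ with $\eps_*$ replaced by $0$, and let $J=\int_1^{t_0}F_0(z,t)\,dt$. Since $\int_1^{t_0}w(z+t)\,dt\le1$, it remains to prove that
\begin{equation}\label{J}
J\ge Gs^2+\eps_* .
\end{equation}

\emph{The range $z\le1$.} Put $u=s^2\le0.777$ and $\bar t=(1+t_0)/2=1.245+0.2u\le1.41$. The function $F_0(z,\cdot)$ is convex on $[1,t_0]$, so $J\ge(t_0-1)F_0(z,\bar t)$. We split $F_0(z,\bar t)$ into three terms:
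\begin{align*}
2w(\bar t)-1&\ge0.11-0.095u,\\
1-a(z)&\ge0.377u,\\
w(\bar t-z)+w(\bar t+z)-2w(\bar t)&\ge\tfrac12\big(w''(1.41)+w''(2.41)\big)z^2\ge0.1u+0.03u^2 .
\end{align*}
The first line is the tangent to $w$ at $1.245$. The second holds because $a=1/\cosh\sqrt u$ is convex in $u$ and so lies below its chord. The third uses that $w''(t)=2(t^2+4)^{-3/2}$ is decreasing, and that $z^2\ge u+u^2/3$. Hence
$$
J\ge(0.49+0.4u)(0.11+0.38u+0.03u^2)\ge0.053+0.23u+0.166u^2\ge0.41u+0.004 .
$$

For $z\ge1$ we have
\begin{equation}\label{Jf}
J=A(t_0-z)+\big[A(z-1)-A(z+1)\big]+A(t_0+z)-(t_0-1)a(z).
\end{equation}
The bracket is concave in $z$, because $w$ is convex. Since $\cosh s\ge\frac32s$, the function $s^2$ has slope at most $\frac43$ in $z$. So $s^2\le\frac43z-0.55$ for $z\ge1$.

\emph{The range $1<z\le1.4$.} All terms in \eqref{Jf} are concave in $z$, so it suffices to check the endpoints. There $J>0.41$ and $J>0.56$, while $0.41(\frac43z-0.55)$ is less than $0.33$ and $0.54$, respectively.

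\emph{The range $1.4<z\le3$.} The function $(z-\frac12)a(z)$ is concave, so it is bounded by its tangent $5^{-3/2}(2z+3.5)$ at $z=2$. Inserting this in \eqref{Jf} gives a concave lower bound for $J$. At the endpoints this bound exceeds $0.52$ and $1.35$, while $0.38(\frac43z-0.55)$ is less than $0.51$ and $1.32$, respectively.

\emph{The range $z>3$.} Here $A(2z+\frac12)\ge s+0.488$, and
$$
A(z+1)-A(z-1)+(z-\tfrac12)a(z)\le\log\frac{z+1}{z-1}+1-\frac1{2z}\le1.527 .
$$
So \eqref{Jf} gives $J\ge s-0.6$. On the other hand $s\ge1.818$ gives $Gs^2=s-0.99s/(s+0.99)\le s-0.64$.

This proves \eqref{J}, and with it the lemma. \hfill QED

\end{document}
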